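# Cluster structures with loops: an unconditional mutation rule and cluster categories of all acyclic types

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Bbbk$ be any field and $\mathcal C$ a Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated $\Bbbk$-category. Let $T=T_1\oplus\dots\oplus T_n$ be a basic maximal rigid object. Each $T_i$ has a unique replacement $T_i^*$, which gives the mutation $\mu_iT$. There are exchange triangles
$$T_i^*\to U_i\to T_i\xrightarrow{\delta_i}T_i^*[1],\qquad T_i\to U_i'\to T_i^*\xrightarrow{\delta_i'}T_i[1],$$
whose first two maps are minimal $\operatorname{add}(T/T_i)$-approximations [BIRS, BMV].

Let $u_{ij}$ and $u'_{ij}$ be the multiplicities of $T_j$ in $U_i$ and $U_i'$. Put
$$B_T=(b_{ij})=(u'_{ij}-u_{ij}),\qquad d_i=\dim\operatorname{Ext}^1(T_i,T_i^*),\qquad D_T=\operatorname{diag}(d_i),\qquad \Omega_T=D_T^{-1}B_T .$$
We say that $T$ has *no 2-cycles at $k$* if $U_k$ and $U_k'$ have no common summand. Loops are always allowed. A rigid object $X$ lies in a triangle $T^1\to T^0\to X\to T^1[1]$ with $T^0,T^1\in\operatorname{add}T$. Its *index* is $\operatorname{ind}_TX=[T^0]-[T^1]\in\mathbb Z^n$.

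We write $\mathcal A(B)$ for the cluster algebra with exchange relations $x_kx_k'=\prod_j x_j^{[b_{kj}]_+}+\prod_j x_j^{[-b_{kj}]_+}$. In the conventions of [FZ], its matrix is $-B^t$.

### Previous results

Buan, Marsh and Vatne proved that $B_{\mu_kT}$ is the Fomin–Zelevinsky mutation $\mu_kB_T$, provided no maximal rigid object has 2-cycles [BMV, Theorem 1.1]. They deduced that cluster tubes model the cluster combinatorics of type $B/C$ [BMV, Theorem 3.5]. The best later results known to me are the following.

* **Mutation rules.** Palu [Pa2] and Grabowski–Pressland [GP] proved rules allowing loops and 2-cycles. They require *cluster-tilting* objects, which cluster tubes do not have. Zhou–Zhu [ZZ1] extended the index theory of Dehy–Keller [DK] to maximal rigid objects.
* **Realizations.** Cluster characters for cluster tubes are given in [ZZ2, FGL]. Other skew-symmetrizable types are treated using group actions [De], species over finite fields [Ru], or species over $\mathbb C((t))$ with traces of monodromy (Fei [Fe]). Over any field, Geiss–Leclerc–Schröer [GLS1, GLS2] attach to each acyclic type an algebra $H$ with loops. Its rigid *locally free* modules realize the exchange graph.
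* **Caldero–Chapoton formula.** The locally free formula for $H$ is known in finite type [GLS3] and in affine type [MS]. It is also known in rank two, and for variables reached by almost sink and source mutations [Mo].
* **Rigid modules.** It is asked in [GLS2, after Corollary 6.3] whether all rigid $H$-modules are locally free. Under assumptions on the field, this is known for pairwise coprime symmetrizers (Pfeifer, see [HP]) and for symmetrizers with entries in $\{1,m\}$ (Heng–Pfeifer [HP]).

### New results

The first theorem removes the 2-cycle hypothesis of [BMV, Theorem 1.1]. It needs neither cluster-tilting objects nor an enhancement of $\mathcal C$.

**Theorem A.** *Let $T,R$ be any basic maximal rigid objects of $\mathcal C$, not necessarily related by mutations. Let $G$ be the matrix with columns $\operatorname{ind}_TR_j$. Then $\Omega_T$ is skew-symmetric, $G\in GL_n(\mathbb Z)$, and*
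$$\Omega_T=G\,\Omega_R\,G^t .$$
*If $T$ has no 2-cycles at the single vertex $k$, then $D_{\mu_kT}=D_T$ and $B_{\mu_kT}=\mu_kB_T$.*

The second extends [BMV, Theorem 3.5] to every category covered by [BMV, Theorem 1.1]. Objects obtained from $T$ by mutations, and their summands, are called *reachable*.

**Theorem B.** *Suppose no reachable maximal rigid object has 2-cycles. Then the reachable indecomposable rigid objects, up to isomorphism, are in bijection with the cluster variables of $\mathcal A(B_T)$. The bijection sends $T_i$ to $x_i$, commutes with mutation, and sends indices to $g$-vectors.*

The third shows that every acyclic type occurs, over every field.

**Theorem C.** *Let $B$ be an acyclic integer matrix, and $D$ a positive diagonal integer matrix with $D^{-1}B$ skew-symmetric. Over any field there is a category $\mathcal C$ as above with a maximal rigid object $T$ such that:*

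1. *$B_T=B$ and $D_T=D$;*
2. *no maximal rigid object has 2-cycles;*
3. *every basic rigid object is reachable.*

*Hence all indecomposable rigid objects correspond bijectively to the cluster variables of $\mathcal A(B)$, and all basic maximal rigid objects to the clusters.*

This category comes with a functor $\pi:\operatorname{per}H\to\mathcal C$, where $H=H(B,D)$ is the Geiss–Leclerc–Schröer algebra recalled in §4. For a locally free module $M$, let $[M]\in\mathbb Z^n$ be its class in the basis of indecomposable projectives. Let $\operatorname{Gr}_r(M)$ be the variety of locally free submodules with rank vector $r$.

**Theorem D.** *Let $\Bbbk=\mathbb C$. For every acyclic $B$, the non-initial cluster variables of $\mathcal A(B)$ are exactly the Laurent polynomials*
$$x_M=x^{-[M]}\sum_r\chi(\operatorname{Gr}_r(M))\,x^{B^t(\operatorname{rk}M-r)},$$
*where $M$ runs over the indecomposable rigid $H$-modules. The variable $x_M$ corresponds to $\pi M[-1]$, and its $F$-polynomial is $\sum_r\chi(\operatorname{Gr}_r(M))y^r$.*

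Theorem C rests on the following result, which answers the question of Geiss–Leclerc–Schröer in full.

**Theorem E.** *For any $\Bbbk$, $B$ and $D$ as in Theorem C, every $Y\in\mathcal D^b(\operatorname{mod}H)$ with $\operatorname{Hom}(Y,Y[1])=0$ is a direct sum of shifts of locally free modules. In particular, every rigid $H$-module is locally free.*

## 2. Proof of Theorem A

The first lemma is known [BIRS, DK, ZZ1]. We include a proof valid over any field.

**Lemma 2.1.** *A rigid object $X$ lies in a triangle $T^1\xrightarrow fT^0\xrightarrow pX\to T^1[1]$, where $T^0,T^1\in\operatorname{add}T$ have no common summand.*

*Proof.* Complete a minimal right $\operatorname{add}T$-approximation $p$ to a triangle. Then $\operatorname{Ext}^1(T,T^1)=0$, and so $\operatorname{Ext}^1(T^1,T)=0$. Hence any map $T^1\to T^1[1]$ factors through $X$. Any map $T^1\to X$ factors through $f$, since $X$ is rigid. As $\operatorname{Ext}^1(T^0,T^1)=0$, the object $T\oplus T^1$ is rigid. Thus $T^1\in\operatorname{add}T$.

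For any $h:T^1\to T^0$ we can write $ph=paf$, and then $h=af+fb$. Since $f$ is radical, so is $h$. Thus there is no common summand. ∎

For a morphism $\delta$ and an object $Z$, put
$$\lambda_\delta(Z)=\operatorname{rank}\operatorname{Hom}(Z,\delta),\qquad \rho_\delta(Z)=\operatorname{rank}\operatorname{Hom}(\delta,Z[1]).$$
Calabi–Yau duality gives
$$\lambda_\delta(Z)=\rho_\delta(Z[1]).\tag{1}$$

The key tool is a reciprocity between two arbitrary triangles.

**Lemma 2.2.** *For triangles $X\to Y\to Z\xrightarrow\delta X[1]$ and $X'\to Y'\to Z'\xrightarrow\varepsilon X'[1]$,*
$$\rho_\delta(X')-\rho_\delta(Y')+\rho_\delta(Z')=\lambda_\varepsilon(X)-\lambda_\varepsilon(Y)+\lambda_\varepsilon(Z).$$

*Proof.* Write $(-,-)$ for Hom, and define
$$\Phi=\operatorname{coker}\big((Y,-)\to(X,-)\big)\cong\ker\big((Z,-[1])\to(Y,-[1])\big),$$
$$\Psi=\operatorname{coker}\big((-,Y')\to(-,Z')\big)\cong\ker\big((-,X'[1])\to(-,Y'[1])\big).$$
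The two sides of the identity are the Euler characteristics of the complexes
$$\Phi X'\to\Phi Y'\to\Phi Z'\qquad\text{and}\qquad\Psi Z\to\Psi Y\to\Psi X.$$
We show that these have isomorphic homology. Both left-hand kernels consist of the maps $Z\to X'[1]$ killed by $Y\to Z$ and by $X'[1]\to Y'[1]$.

For the other two positions, write $X\to Y\to Z\to X[1]\to\cdots$ as $L_0\to L_1\to\cdots$. Write $\cdots\to X'\to Y'\to Z'$ as $\cdots\to L_1'\to L_0'$. The first-quadrant double complex $(L_p,L_q')$ is exact in the $p$-direction except at $p=0$, where its homology is $\Phi L'_q$. It is exact in the $q$-direction except at $q=0$, where its homology is $\Psi L_p$. So the right-hand and middle homologies of both complexes are $H_0$ and $H_1$ of the total complex. ∎

For an arbitrary object $Z$, define $\gamma_T(Z)\in\mathbb Q^n$ by
$$\gamma_T(Z)_j=\big(\rho_{\delta_j'}(Z)-\rho_{\delta_j}(Z)\big)/d_j .$$
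Part (b) below extends Palu's index formula [Pa1] to maximal rigid objects.

**Lemma 2.3.** (a) *If $T^1\xrightarrow fT^0\to Z\to T^1[1]$ is a triangle with $T^0,T^1\in\operatorname{add}T$, then $\gamma_T(Z)=[T^0]-[T^1]$.*

(b) *For every triangle $X\to Y\to Z\xrightarrow\varepsilon X[1]$,*
$$\gamma_T(X)-\gamma_T(Y)+\gamma_T(Z)=-\Omega_T\,\big(\lambda_\varepsilon(T_i)\big)_i.\tag{2}$$

*Proof.* (a) The maps from $\operatorname{Hom}(T_j,T^0)$ to $\operatorname{Hom}(T_j,Z)$ and to $\operatorname{Ext}^1(T_j^*,T^0)$ are both surjective. So $\operatorname{Hom}(T_j,Z)$ and $\operatorname{Ext}^1(T_j^*,T^0)$ have the same image in $\operatorname{Ext}^1(T_j^*,Z)$. This gives
$$\rho_{\delta_j'}(Z)=\dim\operatorname{coker}\operatorname{Ext}^1(T_j^*,f).$$
The dual argument, applied to $Z[-1]\to T^1\to T^0$, gives
$$\rho_{\delta_j}(Z)=\lambda_{\delta_j}(Z[-1])=\dim\operatorname{coker}\operatorname{Ext}^1(f,T_j^*)=\dim\ker\operatorname{Ext}^1(T_j^*,f).$$
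The difference is $\dim\operatorname{Ext}^1(T_j^*,T^0)-\dim\operatorname{Ext}^1(T_j^*,T^1)=d_j([T^0]-[T^1])_j$.

(b) Apply Lemma 2.2 to $(\delta_j',\varepsilon)$ and to $(\delta_j,\varepsilon)$, and subtract. The right-hand side becomes $\lambda_\varepsilon(U_j)-\lambda_\varepsilon(U_j')=-\sum_ib_{ji}\lambda_\varepsilon(T_i)$. ∎

**Proof of Theorem A.** Let $G'$ be the matrix with columns $-\gamma_R(T_i[1])$. Lemma 2.1 gives a triangle $T_i\to R^1\to R^0\xrightarrow\varepsilon T_i[1]$ with $R^0,R^1\in\operatorname{add}R$. Here $\lambda_\varepsilon(T)=0$, so (2) gives $GG'e_i=e_i$. By symmetry, $T$ and $R$ have equally many summands. Thus $G'=G^{-1}$.

Let $V_j,V_j'$ be the middle terms, and $\varepsilon_j,\varepsilon_j'$ the connecting maps, of the exchange triangles of $R_j$. By (1),
$$\lambda_{\varepsilon_j}(T_i)-\lambda_{\varepsilon_j'}(T_i)=-d_j(R)\,\gamma_R(T_i[1])_j=d_j(R)\,G'_{ji}.$$
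Applying (2) to these two triangles and subtracting, we get
$$\gamma_T(V_j')-\gamma_T(V_j)=-d_j(R)\,\Omega_T(G')^te_j .$$
The left side is $d_j(R)\,G\,\Omega_R^te_j$. Hence $G\,\Omega_R^t\,G^t=-\Omega_T$. Taking $R=T$ proves skew-symmetry, and the stated formula follows.

Now take $R=\mu_kT$. Then $Ge_k=-e_k+\sum_ju'_{kj}e_j$, and $G$ fixes the other basis vectors, so $G^2=1$. Write $\Omega_T=(\omega_{ij})$ and $\Omega_R=(\omega^*_{ij})$. Row $k$ and column $k$ change sign, and
$$\omega^*_{ij}=\omega_{ij}+u'_{ki}\,\omega_{kj}+\omega_{ik}\,u'_{kj}\qquad(i,j\ne k).\tag{3}$$

Suppose there are no 2-cycles at $k$. The number $d_k$ is unchanged, by duality. For $j\neq k$, the exchange triangle shows that $d_j$ is the dimension of $\operatorname{End}(T_j)$ modulo maps factoring through $\operatorname{add}(T/T_j)$. An endomorphism of $T_j$ that factors through $T_k$ or $T_k^*$ factors through both $U_k$ and $U_k'$. One of these lies in $\operatorname{add}(T/(T_j\oplus T_k))$. So $d_j$ is unchanged.

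Finally, $u'_{kj}=[b_{kj}]_+$. Multiplying (3) by $d_i$ gives
$$b^*_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+,$$
which is matrix mutation. ∎

## 3. Proof of Theorem B

We use two facts about skew-symmetrizable cluster algebras. First, two cluster variables are equal if and only if their $g$-vectors are equal [GHKK, CL]. Second, mutating the initial seed at $k$ changes $g$-vectors by
$$g_k'=-g_k,\qquad g_j'=g_j+[-b_{kj}]_+\,g_k-b_{kj}[-g_k]_+\quad(j\ne k).\tag{4}$$
This is [FZ, Conjecture 7.12], proved by [NZ] together with [GHKK].

As in the cluster-tilting case [DK], indices obey the same rule. Let $X$ be rigid, $g=\operatorname{ind}_TX$ and $R=\mu_kT$. Let $\varepsilon:X\to T^1[1]$ be the connecting map of Lemma 2.1. Then $\lambda_\varepsilon(T_j)=0$ for all $j$. Since $T_k$ is not a summand of both $T^0$ and $T^1$,
$$\lambda_\varepsilon(T_k^*)=\dim\ker\operatorname{Ext}^1(T_k^*,f)=d_k[-g_k]_+ .$$
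Also $\operatorname{ind}_RT_k=-e_k+\sum_j[-b_{kj}]_+e_j$ and $d_k\Omega_Re_k=\sum_jb_{kj}e_j$. Formula (2) for $R$ now says that $\operatorname{ind}_RX$ is given by (4).

Attach objects $T(s)$ and clusters $(x_{i;s})$ to the vertices $s$ of the $n$-regular tree by mutation. Their matrices agree by Theorem A. By induction on the distance from $s$ to $s'$, the index $\operatorname{ind}_{T(s)}T_i(s')$ is the $g$-vector of $x_{i;s'}$ with respect to $s$. By Lemma 2.1, this index equals $e_j$ exactly when $T_i(s')\cong T_j(s)$. Therefore
$$T_i(s')\cong T_j(s)\iff x_{i;s'}=x_{j;s}.\qquad∎$$

## 4. The algebras $H$ and the proof of Theorem E

Fix $B$ and $D=\operatorname{diag}(d_i)$ as in Theorem C. Put $O=\Bbbk[[t]]$, $K=\Bbbk((t))$ and $O_i=\Bbbk[[t^{1/d_i}]]$. For $b_{ij}>0$, define the $O_i$-$O_j$-bimodule
$$A_{ij}=\Bbbk[[t^{1/d_i},t^{1/d_j}]]^{\oplus\gcd(b_{ij},b_{ji})}.$$
It is free of rank $|b_{ji}|$ over $O_i$ and of rank $b_{ij}$ over $O_j$. Let $\widehat H$ be the tensor algebra of $A=\bigoplus A_{ij}$ over $\prod O_i$, and set
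$$H=\widehat H/t\widehat H,\qquad\widetilde H=\widehat H\otimes_OK.$$
The algebras $H$ are exactly those of [GLS1]. The Cartan matrix has off-diagonal entries $c_{ij}=-|b_{ji}|$, and the symmetrizer is $D$.

Modules are finitely generated left modules, and $(-)^\vee$ is duality over the ground field. A module $M$ is *locally free* if each $e_iM$ is free over the $i$-th vertex ring. These ranks form the vector $\operatorname{rk}M$. We use the following results from [GLS2, §§3–4 and Theorem 1.1].

**(G1)** $\widehat H$ is an $O$-algebra, free of finite rank, of global dimension at most 2. The $K$-algebra $\widetilde H$ is hereditary.

**(G2)** For an $H$-module, the following are equivalent: locally free; finite projective dimension; projective dimension at most 1; injective dimension at most 1. Both $H$ and $H^\vee$ are locally free. A locally free module has the standard projective resolution
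$$0\to H\otimes A\otimes M\to H\otimes M\to M\to0,$$
with tensor products over the vertex rings. The same holds over $\widetilde H$. Thus $[M]$ and the Euler form depend only on rank vectors, by the same formulas for $H$ and $\widetilde H$.

**(G3)** The functors $\widehat M\mapsto M=\widehat M/t\widehat M$ and $\widehat M\mapsto\widetilde M=\widehat M\otimes_OK$ give bijections between the isomorphism classes of rigid locally free modules over the three algebras. They preserve indecomposability and identify the exchange graphs of support tilting pairs.

The next lemma adapts an argument for commutative hypersurfaces based on Hochster's theta invariant; compare [Da].

**Lemma 4.1.** *Let $\widehat\Lambda$ be an $O$-algebra, free of finite rank and of finite global dimension, and let $\Lambda=\widehat\Lambda/t\widehat\Lambda$. Assume that modules of finite injective dimension span $K_0(\operatorname{mod}\Lambda)\otimes\mathbb Q$. Let $X\in\mathcal D^b(\operatorname{mod}\Lambda)$ satisfy*
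$$\operatorname{Ext}^1_\Lambda(X,X)=0,\qquad\operatorname{Ext}^s_{\widehat\Lambda}(X,X)=0\quad(s\ge3).$$
*Then $X$ is perfect.*

*Proof.* The bimodule complex $\Lambda\otimes^L_{\widehat\Lambda}\Lambda$ has cohomology $\Lambda$ in degrees $-1$ and $0$. This gives a triangle
$$X[1]\to\Lambda\otimes^L_{\widehat\Lambda}X\to X\xrightarrow\eta X[2],$$
whose second term is perfect. For $X'\in\mathcal D^b(\operatorname{mod}\Lambda)$ we obtain exact sequences, natural in $X'$:
$$\operatorname{Ext}^{s-1}_{\widehat\Lambda}(X,X')\to\operatorname{Ext}^{s-2}_\Lambda(X,X')\xrightarrow\eta\operatorname{Ext}^s_\Lambda(X,X')\to\operatorname{Ext}^s_{\widehat\Lambda}(X,X').$$
The middle map is bijective for $s\gg0$. So the long exact sequences of $\operatorname{Ext}^*_\Lambda(X,-)$ are eventually periodic, and
$$\theta(X')=\dim\operatorname{Ext}^{2s}_\Lambda(X,X')-\dim\operatorname{Ext}^{2s+1}_\Lambda(X,X')\qquad(s\gg0)$$
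is additive on triangles. It vanishes on modules of finite injective dimension, so $\theta=0$.

For $X'=X$, the maps $\operatorname{Ext}^1_\Lambda\to\operatorname{Ext}^3_\Lambda\to\operatorname{Ext}^5_\Lambda\to\cdots$ are surjective, so all these groups vanish. Since $\theta(X)=0$, also $\operatorname{Ext}_\Lambda^{2s}(X,X)=0$ for $s\gg0$. Thus $\eta^s=0$. The cone of $\eta^s$ is perfect by the octahedral axiom, and it has $X[1]$ as a summand. ∎

**Proof of Theorem E.** Shift $Y$ so that its cohomology lies in degrees $1,\dots,m$. Let $\widehat\Lambda$ be the triangular matrix algebra whose modules are diagrams $M_1\to\dots\to M_m$ of $\widehat H$-modules. It has finite global dimension.

Let $E_i$ be the locally free $H$-module of rank $e_i$. Placed at one position of a diagram, it has finite injective dimension over $\Lambda=\widehat\Lambda/t\widehat\Lambda$. Its class is $d_i$ times that of a simple module. So $\widehat\Lambda$ satisfies the assumptions of Lemma 4.1.

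Consider the diagram of canonical truncations
$$X=(Y^{\le1}\to Y^{\le2}\to\dots\to Y^{\le m})\in\mathcal D^b(\operatorname{mod}\Lambda).$$
Let $L_aM$ be the diagram that is zero before position $a$ and constantly $M$ from there on. The exact functor $L_a$ is left adjoint to evaluation at $a$. The object $X$ is an iterated extension of the objects $X_a=L_aH^a(Y)[-a]$. We check the two hypotheses on $X$.

For $s\ge3$, (G1) gives
$$\operatorname{Ext}^s_{\widehat\Lambda}(X_a,X)=\operatorname{Ext}^s_{\widehat H}(H^a(Y)[-a],Y^{\le a})=0 .$$
Hence $\operatorname{Ext}^s_{\widehat\Lambda}(X,X)=0$.

Let $cY$ be the constant diagram. The cone of $X\to cY$ is $X''=(Y^{>1}\to\dots\to Y^{>m})$. We have $\operatorname{Hom}(X_a,X'')=\operatorname{Hom}(H^a(Y)[-a],Y^{>a})=0$, so $\operatorname{Hom}(X,X'')=0$. Since $c$ is right adjoint to evaluation at $m$,
$$\operatorname{Ext}^1_\Lambda(X,X)\hookrightarrow\operatorname{Ext}^1_\Lambda(X,cY)=\operatorname{Ext}^1_H(Y,Y)=0 .$$

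By Lemma 4.1, $X$ is perfect. Hence every $Y^{\le a}$, and then every $H^a(Y)$, is perfect over $H$. By (G2), each $H^a(Y)$ is locally free and has projective dimension at most 1. The connecting maps $H^a(Y)[-a]\to Y^{\le a-1}[1]$ therefore vanish, and $Y$ is the sum of its shifted cohomology modules. ∎

## 5. Proof of Theorem C

In this section $\Lambda$ is either $H$ over $\Bbbk$ or $\widetilde H$ over $K$. The second case is needed in §6. In both cases:

* **(H1)** $\Lambda$ has injective dimension at most 1 on both sides.
* **(H2)** An indecomposable $Y\in\operatorname{per}\Lambda$ with $\operatorname{Hom}(Y,Y[1])=0$ is a shift of a module of projective dimension at most 1.
* **(H3)** Two non-isomorphic indecomposable summands of a rigid module do not admit nonzero maps in both directions.

The first two follow from (G1), (G2) and Theorem E.

For (H3) over $\widetilde H$, a nonzero map between indecomposable summands of a rigid module is injective or surjective [HR, Lemma 4.1]. In particular, their endomorphism rings are division rings. Two opposite maps of the same kind would be isomorphisms. A proper surjection followed by an injection would be a nonzero non-invertible endomorphism.

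Over $H$, rigid modules are locally free by Theorem E. The Hom dimensions in question are then values of the Euler form, so (H3) transfers from $\widetilde H$ by (G2) and (G3).

### Step 1. The category

We use the triangulated hull of an orbit category, following Keller [Ke] and Amiot [Am]. Since $H$ usually has infinite global dimension, we prove the properties we need.

By (H1), $\nu=\Lambda^\vee\otimes^L_\Lambda-$ is a Serre functor of $\operatorname{per}\Lambda$, and $F=\nu[-2]$ sends $\mathcal D^{\ge a}$ into $\mathcal D^{\ge a+1}$. So for perfect $X,Y$ we have $\operatorname{Hom}(X,F^iY)=0$ for $i\gg0$. Serre duality gives the same for $i\ll0$.

Resolve $\Lambda^\vee$ by a two-term complex of bimodules that are projective on each side. This lifts $F$ to a dg endofunctor $F_0$ of the bounded complexes of projectives. Let $\mathcal P$ be the dg category with objects $(X,i)$, $i\in\mathbb Z$, and
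$$\mathcal P((X,i),(Y,j))=\varinjlim_p\operatorname{Hom}^\bullet(F_0^{p+i}X,F_0^{p+j}Y).$$
It is an enhancement of $\operatorname{per}\Lambda$. On it, $F$ is the automorphism $(X,i)\mapsto(X,i+1)$, which acts freely on objects.

Let $\mathcal B=\mathcal P/F$. Its objects are the orbits, and $\mathcal B(X,Y)=\bigoplus_i\mathcal P(X,F^iY)$ for chosen representatives. Call $i$ the *weight*. Dg $\mathcal P$-modules are the same as weight-graded dg $\mathcal B$-modules. Let $\pi$ be the functor forgetting weights, and put $\mathcal C=\operatorname{per}\mathcal B$. Then $\mathcal C$ is the thick closure of $\pi(\operatorname{per}\Lambda)$, and
$$\operatorname{Hom}_{\mathcal C}(\pi X,\pi Y)=\bigoplus_i\operatorname{Hom}(X,F^iY).\tag{5}$$
So $\mathcal C$ is Hom-finite. It is idempotent complete, hence Krull–Schmidt.

### Step 2. $\mathcal C$ is 2-Calabi–Yau

For a dg $\mathcal P$-bimodule $\mathcal M$, derived morphisms $\mathcal M[2]\to\mathcal P^\vee$ correspond by adjunction to linear forms on $H^2$ of the Hochschild chain complex $C(\mathcal P,\mathcal M)$. Take $\mathcal M=\mathcal P(-,F-)$. Serre duality is a bimodule isomorphism $\mathcal M[2]\cong\mathcal P^\vee$. It gives a form $\operatorname{tr}$, and the Serre pairing is the trace of the composition.

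Lifting cyclic chains from $\mathcal B$ to $\mathcal P$ gives an exact sequence
$$0\to C(\mathcal P,\mathcal M)\xrightarrow{1-F}C(\mathcal P,\mathcal M)\to C(\mathcal B,\mathcal B)_{\text{weight }1}\to0 .$$
On the $F$-twisted Hochschild complex, $1-F$ is null-homotopic, the homotopy being the paracyclic Connes operator [GJ]. So the second map is injective on cohomology. Extend $\operatorname{tr}$ to $H^2C(\mathcal B,\mathcal B)$, taking it to be zero in the other weights.

The resulting morphism $\mathcal B[2]\to\mathcal B^\vee$ pairs weight $i$ with weight $1-i$ by the Serre pairing. In each cohomological degree only finitely many weights occur, so it is an isomorphism. For $X,Y\in\mathcal C$ we get, bifunctorially,
$$\operatorname{Hom}(X,Y)^\vee\cong\operatorname{Hom}(Y,X\otimes^L_{\mathcal B}\mathcal B^\vee)\cong\operatorname{Hom}(Y,X[2]).$$

### Step 3. Rigid objects lie in the image of $\pi$

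This is a form of the principle that rigid objects are gradable; compare [KMV].

For $X\in\mathcal C$, let $X[z^{\pm1}]$ be the module of Laurent polynomials with coefficients in $X$, on which a morphism $b$ of weight $w$ acts as $bz^w$. It is weight-graded, and there is an exact sequence
$$0\to X[z^{\pm1}]\xrightarrow{z-1}X[z^{\pm1}]\to X\to0 .$$
For $Z$ a shifted representable module, $\operatorname{Hom}(Z,X[z^{\pm1}])=\operatorname{Hom}(Z,X)[z^{\pm1}]$ is finitely generated over the Laurent polynomial ring. Taking cones and summands, $\operatorname{Hom}(Z,X[z^{\pm1}])$ is finitely generated for all $Z\in\mathcal C$.

Suppose $X$ is rigid. Then $z-1$ is surjective on the noetherian module $\operatorname{Ext}^1(X,X[z^{\pm1}])$, hence injective on it. Therefore $X[z^{\pm1}]\to X$ has a section in the derived category. Up to quasi-isomorphism, a dg $\mathcal P$-module is a filtered union of perfect ones. Since $X$ is perfect, the section factors through $\pi Y$ for some $Y\in\operatorname{per}\Lambda$. So $X$ is a summand of $\pi Y$.

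If $Y$ is indecomposable, then $\operatorname{End}(\pi Y)$ is a finite-dimensional $\mathbb Z$-graded algebra with local degree-zero part. Such an algebra is local [GG]. Thus every indecomposable rigid object is $\pi Y$ for an indecomposable $Y$. By (5), $Y$ is unique up to powers of $F$, and $\operatorname{Hom}(Y,Y[1])=0$.

### Step 4. Classification of rigid objects

Call a complex *two-term* if it is isomorphic to a complex of projectives in degrees $-1,0$. For two-term $Y,Y'$ we have $FY'\in\mathcal D^{\ge1}$. Hence
$$\operatorname{Hom}(Y,F^iY')=0\quad(i\ge1),\tag{6}$$
and $\operatorname{Hom}(Y,F^iY'[1])=0$ for $i\ge2$. By Serre duality the latter also vanishes for $i\le-1$. So
$$\operatorname{Ext}^1_{\mathcal C}(\pi Y,\pi Y')=\operatorname{Hom}(Y,Y'[1])\oplus\operatorname{Hom}(Y,FY'[1]),\tag{7}$$
and the second summand is dual to $\operatorname{Hom}(Y',Y[1])$.

Let $\pi Y$ be indecomposable and rigid. By (H2), $F^iY=M_i[-a_i]$ for modules $M_i$, and $a_{i+1}-a_i\in\{1,2\}$. Take the largest $i$ with $a_i\le0$.

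* If $a_i=0$, then $F^iY$ is two-term.
* Otherwise $a_i=-1$ and $a_{i+1}=1$. Then $\nu M_i$ is a module, so $\operatorname{Ext}^1(M_i,\Lambda)=0$ and $M_i$ is projective. Again $F^iY$ is two-term.

By (6), an orbit contains at most one two-term complex. With (7), this shows that $\pi$ gives a bijection from two-term complexes $S$ with $\operatorname{Hom}(S,S[1])=0$ to rigid objects of $\mathcal C$. These complexes are the sums $M\oplus P[1]$ with $M$ rigid, $P$ projective and $\operatorname{Hom}(P,M)=0$.

By Bongartz completion (see [AIR]), each basic such complex is a summand of a two-term silting complex, which has $n$ summands. So $T=\pi\Lambda$ is maximal rigid, and the basic maximal rigid objects correspond to the support tilting pairs. Their exchange graph is connected for $\widetilde H$ by [Hu], hence for $H$ by (G3). This proves assertion 3.

### Step 5. No 2-cycles

Let $\pi(S\oplus X)$ and $\pi(S\oplus Y)$ be related by a mutation, with $S,X,Y$ two-term. One of the complements, say $X$, is the Bongartz complement. That is, $X$ is a summand of $X^+$ in a triangle $\Lambda\to X^+\to S_0\to\Lambda[1]$ with $S_0\in\operatorname{add}S$. Hence $\operatorname{Hom}(X,Y[1])=0$. By (7), the exchange triangles are the images of triangles
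$$X\to U\to Y\xrightarrow\varepsilon X[1],\qquad FY\to W\to X\xrightarrow fFY[1].\tag{8}$$

The complex $U$ is two-term, so $U\in\operatorname{add}S$. Each indecomposable summand of $W$ is $F^iZ$ with $Z\in\operatorname{add}S$. By minimality, it receives a nonzero map from $FY$ and has a nonzero map to $X$. So (6) forces $i\in\{0,1\}$, and
$$W=W_0\oplus FW_1,\qquad W_0,W_1\in\operatorname{add}S.$$

Let $Z$ be an indecomposable summand of $U$, so there are nonzero maps $X\to Z$ and $Z\to Y$. If $Z$ were a summand of $W_0$, there would be a nonzero map $Z\to X$. If it were a summand of $W_1$, there would be a nonzero map $Y\to Z$.

Both are impossible. For two modules, or two shifted projectives, this is (H3). In the mixed case, $\operatorname{Hom}(P[1],M)=0$. This proves assertion 2.

### Step 6. The initial matrix

Let $P_j$ and $I_j$ be the indecomposable projectives and injectives. The locally free module $E_k$ of rank $e_k$ has the resolutions
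$$0\to\bigoplus_jP_j^{[-b_{kj}]_+}\to P_k\to E_k\to0,\qquad0\to E_k\to I_k\to\bigoplus_jI_j^{[b_{kj}]_+}\to0 .\tag{9}$$
The complex $E_k\oplus(\Lambda/P_k)[1]$ is among those of Step 4. Therefore $T_k^*[1]=\pi E_k$ and $T_k^*=\pi(\nu^{-1}E_k[1])$.

By the exchange triangles, these two objects have indices $e_k-\sum_j u_{kj}e_j$ and $-e_k+\sum_j u'_{kj}e_j$. Comparing with (9) gives $u_{kj}=[-b_{kj}]_+$ and $u'_{kj}=[b_{kj}]_+$. Thus $B_T=B$.

Formula (7), applied to $P_k[1]$ and $E_k$, gives $\dim\operatorname{Ext}^1(T_k,T_k^*)=\dim E_k=d_k$. This proves assertion 1. The last sentence of Theorem C follows from Theorem B. ∎

## 6. Proof of Theorem D

Let $\Bbbk=\mathbb C$, and let $\sigma$ be a topological generator of $\operatorname{Gal}(\overline K/K)$. For a $K$-variety $V$, put
$$\chi_\sigma(V)=\sum_i(-1)^i\operatorname{Tr}\big(\sigma\mid H^i_c(V_{\overline K},\mathbb Q_\ell)\big).$$
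This invariant is additive and multiplicative, and $\chi_\sigma(\mathbb A^1)=1$. The trace formula of Nicaise–Sebag [NS] and Nicaise [Ni] gives two further properties.

* **(N1)** If $V(K)=\emptyset$, then $\chi_\sigma(V)=0$. Hence constructible subsets of a variety with the same $K$-points have the same $\chi_\sigma$.
* **(N2)** Let $\mathcal G$ be a smooth separated $O$-scheme of finite type, with proper generic fibre and $\mathcal G(O)=\mathcal G(K)$. Then $\chi_\sigma(\mathcal G_K)$ is the Euler characteristic of the special fibre.

For an $\widetilde H$-module $N$, let $\operatorname{Gr}_r(N)$ be the projective $K$-variety of submodules of dimension $d_ir_i$ at each vertex $i$. The use of $\chi_\sigma$ in cluster characters is due to Fei [Fe]. We first compare it with the Euler characteristic of the special fibre, and then prove the exchange relation directly.

**Proposition 6.1.** *If $M$ is a rigid $H$-module, then $\chi(\operatorname{Gr}_r(M))=\chi_\sigma(\operatorname{Gr}_r(\widetilde M))$.*

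*Proof.* Lift $M$ to $\widehat M$ by Theorem E and (G3). The product of Weil restrictions
$$\mathcal W=\prod_i\operatorname{Res}_{O_i/O}\operatorname{Gr}(r_i,e_i\widehat M)$$
is smooth, separated and of finite type over $O$. Its generic fibre is proper, because the extensions of fraction fields are separable.

Let $\mathcal N_i$ and $\mathcal Q_i$ be the tautological submodules and quotients. The action of $A$ defines a section of the vector bundle $\bigoplus\mathcal Hom_{O_i}(A_{ij}\otimes_{O_j}\mathcal N_j,\mathcal Q_i)$. Let $\mathcal G$ be its zero scheme.

The special fibre of $\mathcal G$ is $\operatorname{Gr}_r(M)$. The generic fibre is a closed subscheme of $\operatorname{Gr}_r(\widetilde M)$ with the same $K$-points. Intersecting a submodule of $\widetilde M$ with $\widehat M$ shows that $\mathcal G(O)=\mathcal G(K)$, since torsion-free $O_i$-modules are free.

It remains to prove smoothness, which we do as in [CR]. Take a point of $\mathcal G$ with residue field $\kappa$, given by $0\to N\to\widehat M\otimes_O\kappa\to Q\to0$. The relative derivative of the section there is
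$$\bigoplus_i\operatorname{Hom}(N_i,Q_i)\to\bigoplus_{i,j}\operatorname{Hom}(A_{ij}\otimes N_j,Q_i).$$
By the standard resolution, its cokernel is $\operatorname{Ext}^1(N,Q)$. All three modules have projective dimension at most 1, so this cokernel is a quotient of $\operatorname{Ext}^1(\widehat M\otimes\kappa,\widehat M\otimes\kappa)$. That group vanishes because $M$ and $\widetilde M$ are rigid. By the Jacobian criterion, $\mathcal G$ is smooth over $O$. Now apply (N2). ∎

Now work over $\Lambda=\widetilde H$. For a two-term complex $Y$, put
$$Q_Y(y)=\sum_r\chi_\sigma(\operatorname{Gr}_r(H^0Y))\,y^{\operatorname{rk}H^0Y-r}.$$
Let $\varphi(Y)$ be $x^{-[Y]}Q_Y$, with $y^q$ replaced by $x^{B^tq}$.

Let $0\to X\to U\to Y\to0$ be an exact sequence of modules with class $\varepsilon$. Say that a pair of submodules $X'\subseteq X$, $Y'\subseteq Y$ *lifts* if $\varepsilon$ maps to zero in $\operatorname{Ext}^1(Y',X/X')$.

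**Lemma 6.2.** *The pairs that lift are the $K$-points of a constructible set, and their contribution to $Q_XQ_Y$ is $Q_U$. In particular, $Q_{X\oplus Y}=Q_XQ_Y$.*

*Proof.* Split the sequence $K$-linearly at each vertex. Submodules of $U$ with intersection $X'$ and image $Y'$ correspond to linear maps $Y'\to X/X'$ satisfying a system of affine-linear equations. The system depends algebraically on $(X',Y')$, and it is solvable exactly when the pair lifts.

Stratify $\operatorname{Gr}_r(X)\times\operatorname{Gr}_s(Y)$ by the ranks of the system and of its augmented matrix. Over each stratum, the solution space is empty or a Zariski-locally trivial affine bundle. These solution spaces are disjoint locally closed subsets of the Grassmannians of $U$, and they contain all the $K$-points. Conclude by additivity and (N1). ∎

The next argument follows the method of Caldero–Keller [CK] and Hubery (see [Ru]).

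**Proposition 6.3.** *For the triangles (8), $\varphi(X)\varphi(Y)=\varphi(U)+\varphi(W_0\oplus W_1)$.*

*Proof.* Put $\tau=F[1]=\nu[-1]$. It preserves $\mathcal D^{\ge0}$, and $\tau^{-1}$ preserves $\mathcal D^{\le0}$. Since $\varepsilon\ne0$, $X$ is a module, and $Y$ is a non-projective module or some $P_k[1]$. So $f:X\to\tau Y$ is a map of modules. Its cone is $W_0[1]\oplus\tau W_1$, whence
$$W_0=\ker f,\qquad\tau W_1=\operatorname{coker}f .$$
Put $N=\operatorname{im}f$ and $L=\operatorname{im}H^0(\tau^{-1}f)$. Applying $\tau^{-1}$ to the triangle of $f$ gives $H^0W_1=H^0Y/L$.

By the exchange triangle, $\varepsilon$ generates $\operatorname{Hom}(Y,X[1])$ over each of the division rings $\operatorname{End}X$ and $\operatorname{End}Y$. So the dual space $\operatorname{Hom}(X,\tau Y)$ is one-dimensional over both. Hence every nonzero map $X\to\tau Y$ has kernel $W_0$ and image $N$.

We claim that
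$$Q_XQ_Y=Q_U+y^{\operatorname{rk}N}Q_{W_0}Q_{W_1}.\tag{10}$$

*Case 1: $Y$ is a module.* The map $\operatorname{Ext}^1(Y,X)\to\operatorname{Ext}^1(Y',X/X')$ is dual to the inclusion
$$\operatorname{Hom}(X/X',H^0\tau Y')\subseteq\operatorname{Hom}(X,\tau Y).$$
This subspace is defined by conditions on kernels and images, so it is zero or everything. It is everything exactly when $f(X')=0$ and $f$ factors through $\tau Y'$. Thus a pair fails to lift exactly when $X'\subseteq W_0$ and $Y'\supseteq L$. These pairs contribute the second term of (10). Lemma 6.2 and (N1) give the claim.

*Case 2: $Y=P_k[1]$.* Here $Q_Y=Q_{W_1}=1$, and $e_kX=\operatorname{Hom}(Y,X[1])$ has rank one. A submodule $X'$ with $e_kX'\ne0$ is one containing the image of $P_k\to X$, and the cokernel of this map is $H^0U$. A submodule with $e_kX'=0$ is one contained in $\ker(f:X\to I_k)=W_0$. Now (N1) gives (10).

Finally, (9) gives $[E_k]+[\tau^{-1}E_k]=B^te_k$. By linearity,
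$$[X]+[Y]-[W_0]-[W_1]=[N]+[\tau^{-1}N]=B^t\operatorname{rk}N .$$
Also $[U]=[X]+[Y]$. Multiplying (10) by $x^{-[X]-[Y]}$ proves the proposition. ∎

**Proof of Theorem D.** We have $\varphi(P_i[1])=x_i$, and $\varphi$ turns direct sums into products. By Theorem A and §5, the relations of Proposition 6.3 are the exchange relations of $\mathcal A(B)$. By induction on mutations, $\varphi(\widetilde M)$ is the cluster variable attached to $\pi\widetilde M[-1]$. All non-initial cluster variables arise this way.

By (G3), the same mutation sequence over $H$ produces $\pi M[-1]$. By (G2) and Proposition 6.1, $\varphi(\widetilde M)=x_M$.

For the $F$-polynomial, apply this result to the acyclic matrix $\left(\begin{smallmatrix}B&-I\\I&0\end{smallmatrix}\right)$ with symmetrizer $\operatorname{diag}(D,D)$. The support tilting pairs containing $P_{n+1},\dots,P_{2n}$ in their projective part are those of $H$. They are connected by mutations at $1,\dots,n$. So the formula for $M$ over the larger algebra gives the corresponding cluster variable with principal coefficients $y_i=x_{n+i}$.

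Setting $x_1=\dots=x_n=1$ shows that the $F$-polynomial is a monomial times $\sum_r\chi(\operatorname{Gr}_r(M))y^r$. This sum has constant term 1, and so does every $F$-polynomial [GHKK]. Hence they are equal. ∎
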